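\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bw}{\mathbf w}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Fine Selmer groups over geometric $\Z_p$-extensions]{Fine Selmer groups and the $\mu$-invariant over geometric $\Z_p$-extensions of function fields}
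\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$ and $\Sigma$ a non-empty finite set of places. We consider the $\Z_p$-extensions of $K$ that are unramified outside $\Sigma$ and in which no place splits completely. We show that the analogue of Iwasawa's $\mu=0$ conjecture holds for all of them if and only if $\Sigma$ is a single place and $p$ does not divide the $\Sigma$-class number. For every ordinary elliptic curve over $K$, we give a similar necessary and sufficient condition for the analogue of Conjecture A of Coates and Sujatha. In particular, both analogues fail over every $K$, and Conjecture A fails over some $\Z_p$-extensions arising from the Carlitz module.
\end{abstract}
\maketitle

\section*{Introduction}

In this article $p$ is any prime, $p=2$ included. Iwasawa conjectured that the $\mu$-invariant of the cyclotomic $\Z_p$-extension $F_{\mathrm{cyc}}$ of a number field $F$ is zero. This is known when $F/\Q$ is abelian \cite{fw}. Coates and Sujatha \cite{cs} found a counterpart for the fine Selmer group $R(E/F_{\mathrm{cyc}})$ of an elliptic curve $E/F$.

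\begin{conjA}
The Pontryagin dual of $R(E/F_{\mathrm{cyc}})$ is finitely generated over $\Z_p$.
\end{conjA}

For a given $E/\Q$, a recent preprint \cite{large} proves this for all but finitely many $p$.

Other $\Z_p$-extensions can have $\mu>0$. Iwasawa's examples \cite{iw2} rest on genus theory at primes that split completely in the tower. No finite prime splits completely in $F_{\mathrm{cyc}}$, and it is natural to ask whether this property, together with finite ramification, already forces $\mu=0$.

Now let $K$ be a global function field of characteristic $p$. Ghosh, Jha and Shekhar \cite{gjs} introduced fine Selmer groups $R^S(E/-)$ in this setting. They studied Conjecture A over the constant field $\Z_p$-extension and over geometric $\Z_p$-extensions cut out by the Carlitz module. Ghosh, Ray and Suzuki \cite{grs} settled the constant field case for all abelian varieties. They also showed that the fine Selmer group is governed by the torsion points over $K^\sep$. For the full Carlitz tower, whose Galois group has infinite rank, an analogue of the Ferrero--Washington theorem is proved in \cite{abbl}. Iwasawa's class number formula holds for every finitely ramified $\Z_p$-extension of $K$ (see \cite{gk,lz,wan}), so $\mu$ is defined. We know of no earlier example with $\mu>0$ in which no place splits completely.

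We answer the question above for every $K$ and every non-empty finite set $\Sigma$ of places. Write $\cO$ for the ring of functions in $K$ that are regular outside $\Sigma$.

\medskip
\noindent{\bf Main results, part (a).} {\it Unless $\#\Sigma=1$ and $p\nmid\#\Pic(\cO)$, there is a $\Z_p$-extension of $K$ with $\mu>0$ that is totally ramified at the places of $\Sigma$, is unramified elsewhere, and has no completely split place (Corollary \ref{cor:mu}).}
\medskip

In the excluded case all class numbers in the tower are prime to $p$, as in Iwasawa's criterion \cite{iw1}. That elementary criterion is therefore the only circumstance in which $\mu=0$ holds for all such towers.

Let $E/K$ be an ordinary elliptic curve. If $E(K^\sep)[p]=0$, its fine Selmer groups vanish (cf.\ \cite{grs}). Otherwise $\Gal(K^\sep/K)$ acts on $E(K^\sep)[p]$ by a character $\eta$, which cuts out a field $L$. We call $(\Sigma,\eta)$ \emph{regular} if $\eta$ occurs neither in $\cO_L^\times/p$ nor in $\Pic(\cO_L)[p]$.

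\medskip
\noindent{\bf Main results, part (b).} {\it Suppose $E(K^\sep)[p]\neq0$. The analogue of Conjecture A holds for $E$ over all $\Z_p$-extensions that are unramified outside $\Sigma$ and have no completely split place if and only if $(\Sigma,\eta)$ is regular. In the irregular case a single extension violates it for every set $S$ used to define the fine Selmer group (Theorem \ref{thm:fine}). Every such $E$ has an irregular $\Sigma$ consisting of two places.}
\medskip

We can also prescribe any finite set of places outside $\Sigma$ as the set of completely split places. This gives access to the Carlitz towers, in which $\infty$ splits completely.

\medskip
\noindent{\bf Main results, part (c).} {\it Let $E/\FF_q$ be ordinary, and suppose that its trace of Frobenius has order $e>1$ in $\FF_p^\times$. Conjecture A holds for $E$ over every $\Z_p$-extension of $\FF_q(t)$ in the Carlitz $\mathfrak P^\infty$-tower if and only if $e\nmid\deg\mathfrak P$ (Corollary \ref{cor:carlitz}).}
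\medskip

It follows that \cite[Corollary 3.15]{gjs} needs a further hypothesis; see Remark \ref{rem:gjs}. All our results concern function fields, and they do not decide the conjectures over number fields.

For the proof, we attach to a $\Z_p$-extension a twist of the Cartier operator with coefficients in $\FF_p[[T]]$. This is a characteristic $p$ form of Dwork's operator \cite{dw}, in the $T$-adic version of Liu and Wan \cite{lw}. A fixed vector of this operator forces $\mu>0$. We build the extension and the fixed vector together, one power of $T$ at a time.

The difficulty is that a change in the $n$-th Witt component has to correct all the coefficients from $T^{p^n}$ to $T^{p^{n+1}-1}$, and its effect on them is not linear. We use changes of the form $\prod g_i^{p^{e_i}}$ with widely spaced $e_i$. The linear effect of such a product is the composite of the effects of its factors. The Chevalley--Warning theorem supplies a factor that makes the non-linear terms negligible.

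The article is arranged as follows. In \S\ref{sec1} we prepare two auxiliary functions. In \S\ref{sec2} we construct the extensions and prove part (a). Parts (b) and (c) are proved in \S\ref{sec3}.

\section{Results on the Cartier operator}\label{sec1}

We keep $K$, $\Sigma$ and $\cO$ as above. Fix a finite set $Z$ of places disjoint from $\Sigma$, possibly empty, and a character $\eta:\Gal(K^\sep/K)\to\FF_p^\times$, possibly trivial. Let $L$ be the field cut out by $\eta$, let $\Delta=\Gal(L/K)$, and let $\cO_L$ be the integral closure of $\cO$ in $L$. The order of $\Delta$ divides $p-1$. We write $X^\eta$ for the $\eta$-eigenspace of an $\FF_p[\Delta]$-module $X$.

\begin{definition}
The pair $(\Sigma,\eta)$ is \emph{regular} if $(\cO_L^\times/p)^\eta=0$ and $\Pic(\cO_L)[p]^\eta=0$. Otherwise it is \emph{irregular}.
\end{definition}

By the unit theorem,
\begin{equation}\label{eq:units}
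\dim(\cO_L^\times/p)^\eta=\#\{v\in\Sigma:\ v\text{ splits completely in }L\}-
\begin{cases}1&\text{if }\eta=1,\\0&\text{if }\eta\ne1.\end{cases}
\end{equation}

Let $\Omega$ be the module of differentials of $L$ that are regular outside $\Sigma$, and put $M=\Omega^\eta$. This is a finitely generated torsion-free $\cO$-module of rank one. By the \emph{pole order} of a function or differential we mean the largest order of its poles at the places of $L$ above $\Sigma$.

We recall the standard properties of the Cartier operator $C$ (see \cite[\S10]{se}). It is additive and is compatible with automorphisms and with separable extensions. For a function $f$ and a local parameter $t$ it satisfies
\[
C(f^p\omega)=fC(\omega),\qquad C\Big(\sum a_jt^j\,\frac{dt}t\Big)=\sum a_{pj}^{1/p}t^j\,\frac{dt}t .
\]
Its fixed points are the differentials $dz/z$. Such a differential is regular at a place exactly when $p$ divides the order of $z$ there. Hence there is an exact sequence
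\begin{equation}\label{eq:log}
0\to(\cO_L^\times/p)^\eta\to M^{C=1}\to\Pic(\cO_L)[p]^\eta\to0 .
\end{equation}
So $(\Sigma,\eta)$ is irregular if and only if $M^{C=1}\ne0$.

\begin{lemma}\label{lem:fitting}
We have $M=H\oplus M_{\mathrm{nil}}$, where $H$ is finite, $C$ is bijective on $H$, and $C$ is locally nilpotent on $M_{\mathrm{nil}}$. Let $P:M\to H$ be the projection.
\begin{enumerate}[(i)]
\item There is a constant $c_0$ such that $C^e(fH)\subset H$ whenever $f\in\cO$ has pole order at most $D$, with $D\geq1$, and $e\ge\log_pD+c_0$.
\item For every non-zero $\omega\in M$ we have $P(\cO\omega)=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\omega$ has pole order at most $1+j$, then $C\omega$ has pole order at most $1+\lfloor j/p\rfloor$. Thus every orbit enters the finite $C$-stable group of elements with at most simple poles, and it does so within $1+\log_pj$ steps if $j\geq1$. Fitting's lemma gives the decomposition and (i).

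For (ii), take $e$ such that $p^e$ exceeds the order of every zero of $\omega$. At a prime of $\cO_L$ with local parameter $t$, the localisation of $\cO_L\omega$ contains $t^{p^e-1}dt$, and $C^e(t^{p^e-1}dt)=dt$. So the $\cO_L$-submodule $C^e(\cO_L\omega)$ of $\Omega$ is all of $\Omega$. Taking $\eta$-eigenspaces gives $C^e(\cO\omega)=M$. Now apply $P$, which commutes with $C$.
\end{proof}

In what follows, a \emph{sum of $s$ powers of $p$} is an integer $p^{t_1}+\dots+p^{t_s}$ with $t_j\ge0$. Repetitions are allowed.

\begin{lemma}\label{lem:g}
There is $g\in\cO$ with the following properties.
\begin{enumerate}[(i)]
\item It vanishes on $Z$ and has a pole of order prime to $p$ at each place of $\Sigma$.
\item $P(g^kH)=0$ whenever $k$ is a sum of $s$ powers of $p$ with $1\le s\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, there is $i_0$ such that for each $i>i_0$ some $f_i\in\cO$ vanishes on $Z$ and has a pole of order exactly $1+pi$ at every place of $\Sigma$. For a large integer $D$, consider
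\[
g=\sum_{i=i_0+1}^{i_0+D}c_if_i,\qquad c_i\in\FF_p .
\]
Every non-zero $g$ of this form satisfies (i) and has pole order $O(D)$.

Let $k=p^{t_1}+\dots+p^{t_s}$ with $t_1\le\dots\le t_s$ and $s\le p$. Since $g^k=\prod_j\big(\sum_ic_if_i^{p^{t_j}}\big)$, the condition $P(g^kH)=0$ consists of $(\dim H)^2$ homogeneous equations of degree $s$ in the $c_i$. By Lemma \ref{lem:fitting}(i) there is $G=O(\log D)$, independent of $k$, such that $C^e(g^kH)\subset H$ for $e\ge t_s+G$.

Impose the equations only for those $k$ with $t_1=0$ and $t_{j+1}-t_j\le G$ for all $j$. The sum of their degrees is $O((\log D)^p)$, which is less than $D$ for large $D$. By the Chevalley--Warning theorem they have a non-zero solution $g$.

We check (ii) for the remaining $k$ by induction on $s$. We may assume $t_1=0$, because $C(g^{pk}H)=g^kH$. Suppose that $t_{j+1}-t_j>G$ for some $j$. Write $k=k'+p^{t_{j+1}}k''$ with $k'=p^{t_1}+\dots+p^{t_j}$. The group $C^{t_{j+1}}(g^{k'}H)$ lies in $H$, and by induction it lies in $M_{\mathrm{nil}}$. It is therefore zero, and so is $C^{t_{j+1}}(g^kH)=g^{k''}C^{t_{j+1}}(g^{k'}H)$.
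\end{proof}

Fix such a $g$. {\it From here through Proposition \ref{prop:witt} we assume that $(\Sigma,\eta)$ is irregular.} Fix $\omega_0\neq0$ in $M$ with $C\omega_0=\omega_0$. Then $\omega_0\in H$, so $C-1$ is not surjective on $H$. Hence we can fix a non-zero linear form $\ell:M\to\FF_p$ with $\ell\circ C=\ell$. It satisfies $\ell=\ell\circ P$.

For $h\in\cO$ put
\begin{equation}\label{eq:b}
b(h)=\sum_{e\ge1}\ell\big(g\,C^e(h\omega_0)\big)+\sum_{e\ge0}\ell\big(h\,C^e(g\omega_0)\big).
\end{equation}
Both sums are finite because $P(gH)=0$. The map $b:\cO\to\FF_p$ is additive.

\begin{lemma}\label{lem:h}
There is $h\in\cO$ such that $P(h\omega_0)=0$ and $b(h)\ne0$. It can be chosen to vanish on $Z$ and to have a value of non-zero trace to $\FF_p$ at every other zero of $g$.
\end{lemma}

\begin{proof}
Choose $h$ with the required values at the zeros of $g$. By Lemma \ref{lem:fitting}(ii), we can add an element of $g\cO$ to arrange that $P(h\omega_0)=0$. It now suffices to find $a\in g\cO$ with $P(a\omega_0)=0$ and $b(a)\ne0$. Suppose there is none. Then there is a linear form $\ell_2$ on $M$, factoring through $P$, such that
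\begin{equation}\label{eq:assume}
b(a)=\ell_2(a\omega_0)\qquad\text{for all }a\in g\cO .
\end{equation}

Consider the $K$-vector space $\mathcal V=K\otimes_\cO\Hom(M,\FF_p)$. The map $\lambda\mapsto\lambda\circ C$ induces an additive map $\Phi$ on $\mathcal V$ with $\Phi(c\lambda)=c^p\Phi(\lambda)$ for $c\in K$. We have $\Phi\ell=\ell$, and $\Phi^r\ell_2=\ell_2$ for some $r\ge1$. By Lemma \ref{lem:fitting}(ii), $\ell\ne0$ in $\mathcal V$. The linear form
\[
\ell_1(\omega)=\sum_{e\ge1}\ell(g\,C^e\omega)
\]
satisfies $(1-\Phi)\ell_1=\Phi(g\ell)=g^p\ell$.

As $M$ has rank one, $\sum_{e\ge0}C^e(g\omega_0)=u\omega_0$ for some $u\in K$. As $g\cO\omega_0$ has finite index in $M$, \eqref{eq:assume} implies that $\ell_1+u\ell=\ell_2$ in $\mathcal V$. Applying $1-\Phi$ gives
\[
c\,\ell=(1-\Phi)\ell_2,\qquad\text{where } c=g^p+u-u^p .
\]
The right side is fixed by $\Phi^r$, so $c^{p^r}=c$ and $c$ is a constant. But then $g-c=(u-g)^p-(u-g)$, and every pole of $g$ has order divisible by $p$. This contradicts Lemma \ref{lem:g}(i).
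\end{proof}

\section{$\Z_p$-extensions with positive $\mu$-invariant}\label{sec2}

\subsection{The twisted Cartier operator}

We first recall Artin--Schreier--Witt theory (see \cite{kw}). Write $\varphi$, $V$ and $[\,\cdot\,]$ for the Frobenius, Verschiebung and Teichm\"uller maps on Witt vectors. Let $\bw=(w_0,w_1,\dots)\in W(\cO)$, and choose $Y\in W(K^\sep)$ with $\varphi Y-Y=\bw$. Then $\chi(\sigma)=\sigma Y-Y$ is a character with values in $W(\FF_p)=\Z_p$. It is unramified at each place $u\notin\Sigma$, and
\[
\chi(\mathrm{Frob}_u)=\Tr\bw(u),
\]
where the trace is from the Witt ring of the residue field to $\Z_p$. If $w_0$ has a pole of order prime to $p$ at $v$, then $\chi$ is onto and the resulting $\Z_p$-extension is totally ramified at $v$.

Let $\AH(z)=\exp(\sum_i z^{p^i}/p^i)=1+z+\cdots$ be the Artin--Hasse series, reduced modulo $p$. For an $\FF_p$-algebra $A$, the map
\[
W(A)\to1+TA[[T]],\qquad Y\mapsto\Theta_Y=\prod_{i\ge0}\AH(T^{p^i}Y_i),
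\]
takes sums to products. Indeed, in characteristic zero $\log\Theta_Y=\sum_iY^{(i)}T^{p^i}/p^i$, where the $Y^{(i)}$ are the ghost components. We extend $C$ coefficientwise to $M[[T]]$ and put
\[
\kappa_\bw(\omega)=C(\Theta_\bw\,\omega).
\]
This operator is $\FF_p[[T]]$-linear and reduces to $C$ modulo $T$. It satisfies $\kappa_\bw(f^p\omega)=f\kappa_\bw(\omega)$ for $f\in\cO$.

\begin{definition}
We say that $\bw$ is \emph{$\nu$-good} if $\kappa_\bw$ fixes an element of $M[T]/(T^\nu)$ that lifts $\omega_0$.
\end{definition}

For the rest of this subsection fix $\bw$ and $\nu\ge1$, write $\kappa=\kappa_\bw$, and work modulo $T^{\nu+1}$. Let $D$ bound the pole orders of the coefficients of $\Theta_\bw$. If $\omega$ has pole order at most $1+j$, then $\kappa\omega$ has pole order at most $1+\lfloor(j+D)/p\rfloor$.

As in Lemma \ref{lem:fitting}, it follows that $M[T]/(T^{\nu+1})$ is the direct sum of a finite submodule $H_\bw$ on which $\kappa$ is bijective and a submodule on which $\kappa$ is locally nilpotent. Let $P_\bw$ be the projection onto $H_\bw$. Being a direct summand, $H_\bw$ is free over $\FF_p[T]/(T^{\nu+1})$. Modulo $T$ we recover $H$ and $P$.

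For $f\in\cO$, define an endomorphism $\br f$ of $H_\bw$ by
\[
\br f\omega=P_\bw(f\omega).
\]
By Lemma \ref{lem:g}(ii), $\br{g^k}$ is divisible by $T$ whenever $k$ is a sum of $s$ powers of $p$ with $1\le s\le p$.

\begin{lemma}\label{lem:first}
\begin{enumerate}[(i)]
\item There is $\omega_1\in H$ such that $\br g\omega\equiv T\omega_1\pmod{T^2}$ for every $\omega\in H_\bw$ lifting $\omega_0$. It satisfies $\ell(\omega_1)=b(w_0)$.
\item If $P(w_0\omega_0)=0$, then $\bw$ is $2$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work modulo $T^2$, where $\Theta_\bw=1+Tw_0$. For every $\omega'$ we then have
\begin{equation}\label{eq:first}
\kappa^N\omega'=C^N\omega'+T\sum_{e=0}^{N-1}C^{N-e}(w_0\,C^e\omega').
\end{equation}
In particular $\kappa^N\omega_0=\omega_0+T\sum_{e=1}^NC^e(w_0\omega_0)$. If $P(w_0\omega_0)=0$, this is independent of $N$ for large $N$, which proves (ii).

The element $\omega_1$ exists because $\br g$ is divisible by $T$. For large $N$ the lift $\omega=\kappa^N\omega_0$ lies in $H_\bw$, and $\kappa^N(g\omega)=\kappa^N\br g\omega=TC^N\omega_1$. Apply $\ell$, using \eqref{eq:first} and $\ell(g\omega_0)=0$. The result is $Tb(w_0)=T\ell(\omega_1)$.
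\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{lem:lac}
Let $g_1,\dots,g_l\in\cO$. Suppose that $g_1=g$ and that at least $m$ of the $g_i$ are equal to $g$. For $d\geq1$ put
\[
x=\prod_{i=1}^lg_i^{\,p^{e_i}},\qquad e_i=(2^{i-1}-1)d .
\]
The following hold for every sufficiently large multiple $d$ of the order of $\kappa$ on $H_\bw$.
\begin{enumerate}[(i)]
\item $\br x=\br{g_l}\cdots\br{g_2}\br{g_1}$.
\item Let $k$ be any sum of $s$ powers of $p$, with $1\le s\le p$. Then $\br{x^k}$ is divisible by $T$. If $s\le m$, it is divisible by $T^m$.
\item $b(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $f\in\cO$ and large $e$, we have $\kappa^e(f\omega)=\kappa^e\br f\omega$ for all $\omega\in H_\bw$. Fix $f_1,\dots,f_q\in\cO$, and let $0\le\tau_1<\dots<\tau_q$ have sufficiently large consecutive differences. Repeated use of $\kappa(f^p\omega)=f\kappa(\omega)$ then gives
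\begin{equation}\label{eq:mix}
\Big\langle\prod_jf_j^{\,p^{\tau_j}}\Big\rangle
=\kappa^{-\tau_q}\br{f_q}\,\kappa^{\tau_q-\tau_{q-1}}\br{f_{q-1}}\cdots\kappa^{\tau_2-\tau_1}\br{f_1}\,\kappa^{\tau_1}.
\end{equation}
This proves (i).

Suppose that (ii) fails along a sequence $d\to\infty$, for integers $k=p^{t_1}+\dots+p^{t_s}$ depending on $d$. Pass to a subsequence on which $s$ is constant and on which the difference of any two of the numbers $t_j+e_i$ is either constant or tends to $\pm\infty$. Group the pairs $(j,i)$ into \emph{clusters}, two pairs being in the same cluster when this difference is constant. Collecting the factors of
\[
x^k=\prod_{j,i}g_i^{\,p^{t_j+e_i}}
\]
by clusters writes $x^k$ in the form appearing in \eqref{eq:mix}. The functions $f_1,\dots,f_q$ do not depend on $d$, and the gaps between the $\tau$'s tend to infinity.

Group the indices $j$ into \emph{blocks} in the same way, according to the differences of the $t_j$. Let $c\le s$ be the number of blocks. For a block $J$ and an index $i$, the set $J\times\{i\}$ lies in one cluster. Call a cluster \emph{pure} if it equals $J\times\{i\}$ for some $J$ and some $i$ with $g_i=g$. The function attached to a pure cluster is $g^{k'}$, where $k'$ is a sum of $\#J\le p$ powers of $p$. So each pure cluster contributes a factor divisible by $T$ to \eqref{eq:mix}.

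The lowest cluster is pure, since $g_1=g$ and $e_i\to\infty$ for $i\ge2$. Hence $T$ divides $\br{x^k}$ for large $d$.

Next we count the pure clusters. For a fixed block $J$, the sets $J\times\{i\}$ lie in different clusters. For $J\ne J'$, there is at most one pair $(i,i')$ such that $J\times\{i\}$ and $J'\times\{i'\}$ lie in the same cluster. Indeed, $i\ne i'$ for such a pair, two such pairs have the same value of $2^i-2^{i'}$, and this value determines the pair. So there are at least $c(m-c+1)$ pure clusters. If $s\le m$, then $1\le c\le m$ and $c(m-c+1)\ge m$. Thus (ii) holds for large $d$ in the subsequence, a contradiction.

For (iii), write $x=g\,y^{p^d}$ with $y\in\cO$. Choose $N$ with $C^{N}(g\omega_0)=0$, and take $d\ge N$. Then $C^N(x\omega_0)=0$, so all terms with $e\ge N$ in the expression \eqref{eq:b} for $b(x)$ vanish. For $e<N$ the terms are
\begin{align*}
\ell\big(g\,C^e(x\omega_0)\big)&=\ell\big(y\,C^{d}(g^{1+p^e}\omega_0)\big),\\
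\ell\big(x\,C^e(g\omega_0)\big)&=\ell\big(y\,C^{d+e}(g^{1+p^e}\omega_0)\big).
\end{align*}
These vanish for large $d$ by Lemma \ref{lem:g}(ii).
\end{proof}

We call such an $x$ a \emph{spaced product} of $(g_1,\dots,g_l)$.

Suppose now that $\bw$ is $\nu$-good. Lift a fixed vector from $M[T]/(T^\nu)$ to $M[T]/(T^{\nu+1})$ and apply a high power of $\kappa$. This gives $\omega\in H_\bw$ lifting $\omega_0$, and $\theta\in H$, such that
\begin{equation}\label{eq:theta}
\kappa\omega=\omega+T^\nu\theta .
\end{equation}

\begin{lemma}\label{lem:move}
Let $p^n\le\nu<p^{n+1}$, and let $\omega,\theta$ be as in \eqref{eq:theta}. Suppose that $x\in\cO$ satisfies
\begin{enumerate}[(i)]
\item $T^{p^n}\br x\omega=-T^\nu C^{-1}\theta$, where $C^{-1}$ is taken on $H$;
\item $T^{sp^n}\br{x^k}=0$ whenever $k$ is a sum of $s$ powers of $p$ with $2\le s<p$.
\end{enumerate}
Then $\bw'=\bw+V^n[x]$ is $(\nu+1)$-good.
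\end{lemma}

\begin{proof}
Put $\kappa'=\kappa_{\bw'}$. Since $\Theta_{\bw'}=\Theta_\bw\AH(T^{p^n}x)$, induction on $N$ gives
\[
\kappa'^N\omega=\kappa^N\Big(\prod_{t=0}^{N-1}\AH(T^{p^n}x^{p^t})\cdot\omega\Big).
\]
The product equals $1+T^{p^n}\sum_{t<N}x^{p^t}$ plus an $\FF_p$-linear combination of terms $T^{sp^n}x^k$, where $s\ge2$ and $k$ is a sum of $s$ powers of $p$. The terms with $s\ge p$ are zero modulo $T^{\nu+1}$. Those with $2\le s<p$ contribute nothing after we apply $P_\bw$, by (ii). Therefore
\[
P_\bw(\kappa'^N\omega)=\kappa^N\omega+T^{p^n}\sum_{t=0}^{N-1}\kappa^{N-t}\br x\kappa^t\omega .
\]
By \eqref{eq:theta}, we have $\kappa^N\omega=\omega+T^\nu\sum_{t<N}C^t\theta$ and $T^{p^n}\kappa^t\omega=T^{p^n}\omega$. Using (i), we find that $P_\bw(\kappa'^N\omega)=\omega$ for all $N$.

For large $N$ the element $\kappa'^N\omega$ lies in $H_{\bw'}$. The map $P_\bw:H_{\bw'}\to H_\bw$ is an isomorphism, since both modules are free and it is the identity modulo $T$. Hence $\kappa'^{N+1}\omega=\kappa'^N\omega$ for large $N$. This element lifts $\omega_0$.
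\end{proof}

\subsection{Analogue of Iwasawa's conjecture}

\begin{proposition}\label{prop:witt}
Assume that $(\Sigma,\eta)$ is irregular. There is $\bw\in W(\cO)$ such that
\begin{enumerate}[(i)]
\item $\bw$ is $\nu$-good for every $\nu$;
\item $w_0$ has a pole of order prime to $p$ at each place of $\Sigma$;
\item for $u\notin\Sigma$, we have $\Tr\bw(u)=0$ if and only if $u\in Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_1,u_2,\dots$ be the places outside $\Sigma$ at which $g$ does not vanish. Start with $\bw=[h]$, where $h$ is given by Lemma \ref{lem:h}. By Lemma \ref{lem:first}(ii) it is $2$-good, and $b(w_0)\ne0$.

We modify $\bw$ in stages $n=0,1,2,\dots$. Stage $n$ adds finitely many vectors $V^n[x]$ with $x\in g\cO$. It starts from a $\max(2,p^n)$-good vector and ends with a $p^{n+1}$-good one.

The condition $b(w_0)\ne0$ is preserved throughout. In stage $0$ every $x$ will be a spaced product, so Lemma \ref{lem:lac}(iii) applies. The later stages do not change $w_0$.

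\smallskip
\emph{First part of stage $n$.} Let $\max(2,p^n)\le\nu<p^{n+1}$ and suppose that $\bw$ is $\nu$-good. Work modulo $T^{\nu+1}$, take $\omega,\theta$ as in \eqref{eq:theta}, and put $m=\nu-p^n$. We find an $x$ satisfying the hypotheses of Lemma \ref{lem:move}.

Suppose $m=0$, which happens only when $n\ge1$. By Lemma \ref{lem:fitting}(ii) there is $x\in g\cO$ with $P(x\omega_0)=-C^{-1}\theta$. This gives the first hypothesis. The second holds because $2p^n>\nu$.

Suppose $m\ge1$. The element $\omega_1$ of Lemma \ref{lem:first} is non-zero, since $b(w_0)\neq0$. By Lemma \ref{lem:fitting}(ii) there are $a,a'\in\cO$ with
\[
P(a\omega_1)=\omega_0,\qquad P(a'\omega_1)=-C^{-1}\theta .
\]
Let $x$ be a spaced product of the sequence $(g,a,g,a,\dots,g,a')$ of length $2m$. The operator $\br a\br g$ takes any lift of $\omega_0$ in $H_\bw$ to $T$ times such a lift. Hence
\[
\br x\omega=\br{a'}\br g\,(\br a\br g)^{m-1}\omega\equiv-T^mC^{-1}\theta\pmod{T^{m+1}},
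\]
which gives the first hypothesis. For the second, use Lemma \ref{lem:lac}(ii). If $2\le s\le m$, then $T^{sp^n}\br{x^k}$ is divisible by $T^{2p^n+m}$. If $s>m$, it is divisible by $T^{(m+1)p^n+1}$. Both exponents exceed $\nu$.

Doing this for each $\nu$ in turn makes $\bw$ a $p^{n+1}$-good vector.

\smallskip
\emph{Second part of stage $n$.} Take $\nu=p^{n+1}-1$. We can now choose $\omega$ with $\theta=0$. For any $a\in\cO$, let $x$ be a spaced product of $(g,\dots,g,a)$ with $p^{n+1}$ copies of $g$. By Lemma \ref{lem:lac}(ii), $\br{x^k}=0$ for every sum $k$ of $s$ powers of $p$ with $1\le s\le p$. By Lemma \ref{lem:move}, $\bw+V^n[x]$ is still $p^{n+1}$-good. We make one change of this kind.

If $n=0$, take $a=1$. At each place of $\Sigma$, the function $x$ has a pole of order prime to $p$, and this order tends to infinity with $d$. For large $d$ the new first component $w_0+x$ therefore satisfies (ii).

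If $n\ge1$, the change adds $p^n\Tr[x(u_n)]$ to $\Tr\bw(u_n)$. Take $d$ divisible by the degree of the residue field of $u_n$ over $\FF_p$. Then $x(u_n)=g(u_n)^{p^{n+1}}a(u_n)$, and this value can be prescribed by the choice of $a$. We choose it so that $\Tr\bw(u_n)\not\equiv0\pmod{p^{n+1}}$ after the change.

\smallskip
The stages after the $n$-th do not alter $\bw$ modulo $V^{n+1}W(\cO)$. So they alter neither $\Theta_\bw$ modulo $T^{p^{n+1}}$ nor $\Tr\bw(u_n)$ modulo $p^{n+1}$. The process thus converges to a vector satisfying (i), (ii) and $\Tr\bw(u_n)\ne0$ for all $n$. At a zero $u$ of $g$ every $x$ that we used vanishes, so $\bw(u)=[h(u)]$. The choice of $h$ gives (iii) at these places.
\end{proof}

For a $\Z_p$-extension $K_\infty/K$, let $K_n$ be its $n$-th layer. Put $L_n=LK_n$, and let $\cO_n$ be the integral closure of $\cO$ in $L_n$. We identify $\Gal(L_n/K_n)$ with $\Delta$.

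\begin{theorem}\label{thm:class}
\begin{enumerate}[(i)]
\item If $(\Sigma,\eta)$ is regular, then $\Pic(\cO_n)[p]^\eta=0$ for every $\Z_p$-extension of $K$ unramified outside $\Sigma$ and every $n$.
\item If $(\Sigma,\eta)$ is irregular, there is a $\Z_p$-extension $K_\infty/K$ that is totally ramified at each place of $\Sigma$, is unramified elsewhere, has $Z$ as its set of completely split places, and satisfies
\[
\dim_{\FF_p}\Pic(\cO_n)[p]^\eta\ge p^n-\#\Sigma\qquad\text{for all }n\geq1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_n$ be the analogue of $M$ for $L_n$. The sequence \eqref{eq:log} holds for $M_n$ and $\cO_n$.

(i) Since $\cO_n/\cO_L$ is \'etale, the invariants of the $p$-group $\Gal(L_n/L)$ on the finite $\FF_p$-vector space $M_n^{C=1}$ are $M^{C=1}=0$. Hence $M_n^{C=1}=0$.

(ii) Let $K_\infty$ be defined by the vector $\bw$ of Proposition \ref{prop:witt}. Only the inequality remains to be proved. Work modulo $T^{p^n}$. Let $\omega$ be a lift of $\omega_0$ fixed by $\kappa_\bw$, and put $y=\Theta_Y$, where $\varphi Y-Y=\bw$. The coefficients of $y$ lie in $\cO_n$. Letting $\varphi$ act on these coefficients, we have $\varphi(y)=\Theta_\bw y$. So $\xi=y^{-1}\omega$ satisfies
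\[
C\xi=C\big(\varphi(y^{-1})\,\Theta_\bw\,\omega\big)=y^{-1}\kappa_\bw\omega=\xi ,
\]
and all the coefficients of $\xi$ lie in $M_n^{C=1}$.

Let $\gamma\in\Gal(LK_\infty/L)$ be the element with $\gamma Y=Y+1$. Then $\gamma\xi=\AH(T)^{-1}\xi$, and hence
\[
(\gamma-1)^{p^n-1}\xi=(-T)^{p^n-1}\omega_0\ne0 .
\]
Thus the nilpotent operator $\gamma-1$ on $M_n^{C=1}$ has non-zero $(p^n-1)$-th power, and $\dim M_n^{C=1}\ge p^n$. The field $K_n$ has $\#\Sigma$ places above $\Sigma$, so $\dim(\cO_n^\times/p)^\eta\le\#\Sigma$ by \eqref{eq:units}. The inequality now follows from \eqref{eq:log}.
\end{proof}

Let $h_n$ be the order of the group of divisor classes of degree zero of $K_n$. For a finitely ramified $\Z_p$-extension one has $\mathrm{ord}_p(h_n)=\mu p^n+O(n)$ (see \cite{gk,wan}), and this defines $\mu$.

\begin{corollary}\label{cor:mu}
The following are equivalent.
\begin{enumerate}[(i)]
\item Either $\#\Sigma\ge2$, or $p$ divides $\#\Pic(\cO)$.
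\item Some $\Z_p$-extension of $K$ unramified outside $\Sigma$ has $\mu>0$.
\item Some $\Z_p$-extension of $K$ that is totally ramified at each place of $\Sigma$, is unramified elsewhere, and has no completely split place, has $\mu>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\eta=1$ and $Z=\emptyset$. By \eqref{eq:units}, condition (i) says that $(\Sigma,1)$ is irregular. The map from the degree zero class group of $K_n$ to $\Pic(\cO_n)$ has cyclic cokernel. So (i) implies (iii) by Theorem \ref{thm:class}(ii). Clearly (iii) implies (ii).

Suppose (i) fails. Then $M_n^{C=1}=0$ in every $\Z_p$-extension unramified outside $\Sigma$, as shown in the proof of Theorem \ref{thm:class}(i). Hence $K_n$ has only one place above $\Sigma$, and $\Pic(\cO_n)[p]=0$. The degree zero class group then embeds in $\Pic(\cO_n)$, so $p\nmid h_n$ and (ii) fails.
\end{proof}

\begin{remark}
The spaced products have very large poles, so the conductors in our towers grow rapidly. We make no claim about towers with restricted growth of ramification, such as the towers of geometric origin considered in \cite{wan}.
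\end{remark}

\section{Fine Selmer groups over geometric $\Z_p$-extensions}\label{sec3}

Throughout this section $E/K$ is an ordinary elliptic curve. The letter $S$ denotes a finite set of places containing $\Sigma$ and the places of bad or supersingular reduction. Let $F/K$ be a finite separable extension unramified outside $S$. Following \cite[Definition 3.1]{gjs}, put
\[
R^S(E/F)=\ker\Big(H^1_\fl(F,E_{p^\infty})\to\prod_{w\mid S}H^1_\fl(F_w,E_{p^\infty})\times\prod_{w\nmid S}H^1(F_w,E)\Big).
\]
For a $\Z_p$-extension unramified outside $\Sigma$, put $R^S(E/K_\infty)=\varinjlim R^S(E/K_n)$. The analogue of Conjecture A asserts that $R^S(E/K_\infty)^\vee$ is finitely generated over $\Z_p$. By Nakayama's lemma, this is the same as the finiteness of $R^S(E/K_\infty)[p]$.

Put $B=E(K^\sep)[p^\infty]$. As a group, $B$ embeds in $\Q_p/\Z_p$. For a Galois module $X$, let $R^S(X/F)$ be the group of classes in $H^1(F,X)$ that are unramified outside $S$ and trivial at the places above $S$. The reduction to $B$ in the next lemma follows an idea of \cite{grs}. We include a proof.

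\begin{lemma}\label{lem:sep}
The module $B$ is unramified outside $S$, and $R^S(B/F)\cong R^S(E/F)$.
\end{lemma}

\begin{proof}
A class in $H^1_\fl(F,E_{p^\infty})$ is given by a torsor $X$, which is a union of finite $F$-schemes. The set $X(K^\sep)$ is either empty or a torsor under $B$. This identifies $H^1(F,B)$ with the group of classes for which $X(K^\sep)\ne\emptyset$.

Every element of $F_w$ that is algebraic over $F$ is separable over $F$. So $X$ has an $F_w$-point if and only if $X(K^\sep)$ has a point fixed by the decomposition group at $w$. As $S\neq\emptyset$, the classes that are trivial above $S$ are therefore the same on both sides.

Let $w\nmid S$. Since $E$ has good reduction at $w$, an unramified class becomes trivial in $H^1(F_w,E)$ \cite[Proposition I.3.8]{mi}. Conversely, a class that becomes trivial there is given locally by the torsor of solutions $Q'$ of $p^kQ'=Q$, for some $k$ and some $Q\in E(F_w)$. Multiplication by $p^k$ is the $k$-fold Frobenius followed by the $k$-fold Verschiebung. The latter is \'etale over the valuation ring, because the reduction is ordinary. So $Q'$ is purely inseparable over the maximal unramified extension of $F_w$. If $Q'$ is separable over $F_w$, it is therefore unramified. Thus the conditions at $w$ agree. Taking $Q=0$ shows that $B$ is unramified at $w$.
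\end{proof}

In particular $R^S(E/K_\infty)=0$ if $B=0$. {\it From now on we assume that $B\ne0$, and we let $\eta$ be the character of $B[p]$.}

\subsection{Analogue of Conjecture A}

\begin{lemma}\label{lem:compare}
Let $K_\infty/K$ be a $\Z_p$-extension unramified outside $\Sigma$. Suppose that no place of $S$ splits completely in $LK_\infty$. Then $R^S(E/K_\infty)[p]$ is finite if and only if $\dim\Pic(\cO_n)[p]^\eta$ is bounded as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $S_n$ be the set of places of $K_n$ above $S$ that split completely in $L_n$. These lie above places of $K$ that split completely in $L$. By hypothesis, such places of $S$ have open decomposition groups in $\Gal(K_\infty/K)$. So $\#S_n$ is bounded.

Let $\mathcal G$ be any profinite group acting on $B$. The cohomology sequences attached to $B[p]\subset B$ and $pB\subset B$ show that
\[
H^1(\mathcal G,B[p])\to H^1(\mathcal G,B)[p]
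\]
has kernel and cokernel of order at most $p$. The kernel is zero if $\mathcal G$ acts non-trivially on $B[p]$, since then $B^{\mathcal G}=0$. Apply this to the Galois group of the maximal extension of $K_n$ unramified outside $S$, and to the local Galois groups at the places above $S$. Only the places in $S_n$ can have a non-zero local kernel. With Lemma \ref{lem:sep} we obtain
\[
\dim R^S(E/K_n)[p]=\dim R^S(B[p]/K_n)+O(1).
\]

Let $A_n$ be the quotient of $\Pic(\cO_n)$ by the classes of the primes above $S\setminus\Sigma$. Since $p\nmid\#\Delta$, class field theory gives $R^S(B[p]/K_n)=\Hom_\Delta(A_n,B[p])$. The character $\eta$ occurs at most $\#S_n$ times in the permutation module on those primes. Hence
\[
\dim R^S(E/K_n)[p]=\dim\Pic(\cO_n)[p]^\eta+O(1).
\]

Finally, the kernel of $R^S(E/K_n)\to R^S(E/K_\infty)$ embeds in the group $H^1(\Gal(K_\infty/K_n),B(K_\infty))$. This is a subquotient of $\Q_p/\Z_p$, so its $p$-torsion has order at most $p$. The lemma follows by passing to the limit.
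\end{proof}

\begin{theorem}\label{thm:fine}
Let $E/K$ be an ordinary elliptic curve with $E(K^\sep)[p]\ne0$, and let $\eta$ and $L$ be as above.
\begin{enumerate}[(i)]
\item Suppose that $(\Sigma,\eta)$ is regular. Let $K_\infty/K$ be any $\Z_p$-extension unramified outside $\Sigma$ such that no place of $S$ splits completely in $LK_\infty$. Then $R^S(E/K_\infty)^\vee$ is finitely generated over $\Z_p$.
\item Suppose that $(\Sigma,\eta)$ is irregular. Let $Z$ be a finite set of places outside $\Sigma$, none of which splits completely in $L$; for instance $Z=\emptyset$. Then there is a $\Z_p$-extension $K_\infty/K$ that is totally ramified at each place of $\Sigma$, is unramified elsewhere, and has $Z$ as its set of completely split places, such that $R^S(E/K_\infty)^\vee$ is not finitely generated over $\Z_p$ for any $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:class} with Lemma \ref{lem:compare}. In (ii), no place of $K$ splits completely in $LK_\infty$, so the lemma applies to every $S$.
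\end{proof}

\begin{remark}
By \eqref{eq:units}, the pair $(\Sigma,\eta)$ is irregular as soon as $\Sigma$ contains two places that split completely in $L$. So every $E$ with $B\neq0$ violates Conjecture A over some $\Z_p$-extension that is ramified at two places and has no completely split place.

This applies to the Frobenius twist of any ordinary elliptic curve over $K$, since the kernel of its Verschiebung is \'etale of order $p$. Thus every isogeny class of ordinary elliptic curves over $K$, isotrivial or not, contains a counterexample.
\end{remark}

\subsection{Extensions arising from the Carlitz module}

Let $K=\FF_q(t)$, and let $\mathfrak P$ be a non-zero prime of $\FF_q[t]$. Let $\widetilde K$ be the field generated by the $\mathfrak P$-power torsion of the Carlitz module. By \cite{ha}, the $\Z_p$-extensions of $K$ inside $\widetilde K$ are exactly those that are unramified outside $\mathfrak P$ and in which $\infty$ splits completely.

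\begin{corollary}\label{cor:carlitz}
Let $E/\FF_q$ be an ordinary elliptic curve whose trace of Frobenius has order $e>1$ in $\FF_p^\times$.
\begin{enumerate}[(i)]
\item If $e\nmid\deg\mathfrak P$, then $R^S(E/K_\infty)^\vee$ is finitely generated over $\Z_p$ for every $\Z_p$-extension $K_\infty\subset\widetilde K$ of $K$ and every $S\ni\mathfrak P$.
\item If $e\mid\deg\mathfrak P$, there is a $\Z_p$-extension $K_\infty\subset\widetilde K$ of $K$, in which only $\infty$ splits completely, such that $R^S(E/K_\infty)^\vee$ is not finitely generated over $\Z_p$ for any $S\ni\mathfrak P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Frobenius acts on $E(\overline{\FF}_q)[p]$ by its trace, so $L=\FF_{q^e}(t)$. Take $\Sigma=\{\mathfrak P\}$. The group $\Delta$ acts trivially on $\Pic(\cO_L)$, which is a quotient of $\Pic(\mathbb P^1)=\Z$. By \eqref{eq:units}, the pair $(\Sigma,\eta)$ is thus irregular exactly when $\mathfrak P$ splits completely in $L$, that is, when $e\mid\deg\mathfrak P$.

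In case (i), Theorem \ref{thm:fine}(i) applies with $S=\{\mathfrak P\}$, and enlarging $S$ only shrinks $R^S$. In case (ii), the place $\infty$ is inert in $L$, so Theorem \ref{thm:fine}(ii) applies with $Z=\{\infty\}$.
\end{proof}

\begin{example}\label{ex}
Let $p=q=3$, and let $E$ be the curve $y^2=x^3-x^2+1$. It has five points over $\FF_3$, so its trace is $-1$ and $e=2$. Hence Conjecture A fails for $E$ over a $\Z_3$-extension of $\FF_3(t)$ contained in the Carlitz tower of $\mathfrak P=(t^2+1)$.
\end{example}

\begin{remark}[Comparison with \cite{gjs}]\label{rem:gjs}
The curve of Example \ref{ex} has good ordinary reduction everywhere. It therefore satisfies the hypotheses of \cite[Corollary 3.15]{gjs}, which asserts finite generation over Carlitz $\Z_p$-extensions. The argument given there, in the proof of \cite[Theorem 3.14]{gjs}, replaces $K$ by $L$ and uses the finiteness of the $p$-torsion of the class group in the resulting tower. In our example $\mathfrak P$ splits in $L$, and Theorem \ref{thm:class}(ii) shows that this $p$-torsion is unbounded. For the constant curves of Corollary \ref{cor:carlitz}, the missing hypothesis is $e\nmid\deg\mathfrak P$.
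\end{remark}

\end{document}
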